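# Asymptotic completeness for the ionization of atoms in a thermal field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an atom coupled, through a spatially localized interaction, to a massless Bose field at positive temperature. Fröhlich, Merkli and Sigal proved that bound states which decay according to the Golden Rule produce no stationary states, if the coupling is exponentially small in the inverse temperature. We determine the long-time dynamics. At every coupling and temperature, the incoming and outgoing wave operators exist and have the same range. Under a nondegeneracy condition on the form factors we compute this range for every nonzero coupling, with no Golden Rule condition and no energy cutoff. For hydrogen, every normal state then approaches in norm the free evolution of a state with an unbound electron. For arbitrary form factors in the Fröhlich–Merkli–Sigal model, we show that complete ionization at one temperature implies complete ionization at all temperatures. In particular, their bound on the coupling can be chosen independently of the temperature.

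**Keywords.** Thermal ionization, wave operators, asymptotic completeness, Liouvillian, crossed product, asymptotic fields.

## 1 Introduction

An atom in black-body radiation should eventually lose its electron, however cold the radiation is. In this paper we prove this in the form of an asymptotic completeness theorem. The formal Hamiltonian is

$$H=H_p+\mathrm d\Gamma(|k|)+\lambda\sum_{\alpha=1}^d G_\alpha\otimes\varphi(g_\alpha),$$

where $H_p$ describes the electron and the $G_\alpha$ are bounded and localized in space.

The rigorous study of thermal ionization began with Fröhlich and Merkli [FM], who treated an idealized atom. Fröhlich, Merkli and Sigal [FMS] considered regularized long-range potentials, with finitely many bound states and a compact part of the continuum coupled to the field. Under a Golden Rule condition, they showed that the coupled modes carry no normal invariant state if $0<|\lambda|<ke^{-2\beta|E_0|}$. They expected the dependence on the inverse temperature $\beta$ to be unnecessary. Hasler and Siebert [HS] removed the energy cutoffs for smooth, compactly supported potentials. Their result holds for small $\lambda$, uniformly for bounded temperatures; see also [Sie]. For confined systems at large coupling see [Mø], and for scattering in a Markovian setting see [FFFS].

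The results of [FM, FMS, HS] rest on positive commutators and concern the point spectrum of the Liouvillian. The absence of invariant states implies that any finite set of bound states is depopulated in time average. It does not prevent the electron from returning again and again, or from climbing the Rydberg series without becoming free.

We prove three results.

1. For all $\lambda$ and $\beta$, the incoming and outgoing wave operators exist and have the same range. An incoming electron is thus never captured permanently (Theorem 2.1).

2. For nondegenerate form factors and all $\lambda\ne0$, this range is given by the smallest subspace of the particle space that contains the scattering states and is invariant under $H_p$ and the $G_\alpha$ (Theorem 2.2). This is a necessary and sufficient criterion for complete ionization. If $d=1$, every nonzero piecewise $C^1$ form factor is allowed, even one supported in a narrow band far below the ionization energy.

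3. In the model of [FMS], without any nondegeneracy assumption, the occurrence of complete ionization does not depend on $\beta$ (Theorem 2.3). Under the hypotheses of [FMS] alone, it therefore occurs for $0<|\lambda|\le\lambda_*$, with one $\lambda_*$ for all $0<\beta<\infty$.

We do not decide whether ionization is complete for degenerate form factors at large coupling. The decay we require of $G_\alpha$ is weaker than in [FMS], but we do not claim that it is optimal. The coupling $\chi(x)e^{ikx}$ of [HS] is not a finite sum of products and is not treated here.

## 2 Definition of the model and main results

### 2.1 Definition of the model

#### 2.1.1 The $W^*$-dynamical system

Let $H_p$ be selfadjoint on a separable Hilbert space $\mathcal H_p$, with $E_0=\inf\sigma(H_p)>-\infty$. Let $p_{\rm ac}$ be the projection onto its absolutely continuous subspace $\mathcal H_{\rm ac}$.

Put $L^2_0=L^2(\mathbb R^3,(1+|k|^{-1})d^3k)$, $k=\omega\Sigma$ with $\Sigma\in S^2$, and $n_\beta=(e^{\beta\omega}-1)^{-1}$. Scalar products of test functions are those of $L^2(\mathbb R^3)$, antilinear in the first argument.

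We use the Araki–Woods representation [AW] on the Fock space $\mathcal F$ over $L^2(\mathbb R\times S^2)$, with vacuum $\Omega$, number operator $N$ and $L_f=\mathrm d\Gamma(u)$. For $f,g\in L_0^2$, the thermal fields $\varphi(f)$ and the Weyl operators $W(f)=e^{i\varphi(f)}$ satisfy

$$
\begin{gathered}
W(f)^*\varphi(g)W(f)=\varphi(g)+\operatorname{Im}\langle f,g\rangle,\qquad e^{itL_f}W(f)e^{-itL_f}=W(e^{it\omega}f),\\
\langle\Omega,W(f)\Omega\rangle=e^{-\langle f,(1+2n_\beta)f\rangle/4}.
\end{gathered}\tag{2.1}
$$

The $W(f)$ depend strongly continuously on $f\in L_0^2$ and generate a factor $\mathfrak M_f$. The vector $\Omega$ is cyclic and separating for $\mathfrak M_f$, with modular operator $e^{-\beta L_f}$.

The algebra of observables is $\mathfrak M=\mathfrak M_\beta=\mathcal B(\mathcal H_p)\bar\otimes\mathfrak M_f$. We let it act on $\mathcal H_p\otimes\mathcal F$ and omit identity factors. Given bounded selfadjoint $G_\alpha$ and form factors $g_\alpha\in L_0^2$, set

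$$K_0=H_p+L_f,\qquad V=\lambda\sum_{\alpha=1}^dG_\alpha\otimes\varphi(g_\alpha),\qquad V(t)=e^{itK_0}Ve^{-itK_0}.$$

The Dyson series for

$$\partial_t\Gamma_t=i\Gamma_tV(t),\qquad \Gamma_0=1,\tag{2.2}$$

defines unitaries $\Gamma_t\in\mathfrak M$, and $e^{itK}:=\Gamma_te^{itK_0}$ is a unitary group (Appendix A.1). The coupled and free dynamics are

$$\sigma_t(x)=e^{itK}xe^{-itK},\qquad \sigma^0_t(x)=e^{itK_0}xe^{-itK_0}.$$

In the standard representation on $\mathcal H_p\otimes\mathcal H_p\otimes\mathcal F$, with modular conjugation $J$, the Liouvillian is given by

$$e^{itL_\lambda}=\Gamma_tJ\Gamma_tJ\,e^{itL_0};\tag{2.3}$$

see [DJP]. This is the Liouvillian of [FMS], since the two generators agree on the core used there.

#### 2.1.2 Conditions on the interaction

*Condition T.* The operators $G_\alpha e^{-tH_p}$ are trace class for all $t>0$.

For $H_p=-\Delta+v$ on $L^2(\mathbb R^3)$ with $v$ in the Kato class, this holds if $G_\alpha\langle x\rangle^s$ is bounded for some $s>3$ (Appendix A.2). The Coulomb potential is allowed.

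*Condition N.* The maps $\omega\mapsto g_\alpha(\omega,\cdot)\in L^2(S^2)$ are $C^1$ on an open set $O\subset(0,\infty)$ of full measure. Moreover, each $G_\alpha$ is a linear combination of directly coupled operators and their adjoints. Here $A$ is called *directly coupled* if, for all $\omega$ in some open interval contained in $O$,

$$A\in\Big\{\sum_\alpha\langle y,g_\alpha(\omega,\cdot)\rangle_{L^2(S^2)}\,G_\alpha\ :\ y\in L^2(S^2)\Big\}.\tag{2.4}$$

*Remark.* The second requirement holds if the $g_\alpha(\omega_0,\cdot)$ are linearly independent at a single $\omega_0\in O$. This covers every nonzero form factor when $d=1$, and the dipole form factors $k_\alpha|k|^{-1/2}\chi(|k|)$. In general it can be arranged by an arbitrarily small change of the form factors in an arbitrarily thin shell.

The next condition is Condition B of [FMS] without the Golden Rule.

*Condition B$_0$.*

- $H_p=-\Delta+v$ with $v(x)=-\varrho(|x|)|x|^{-a}$, $0<a\le2$. The function $\varrho\ge0$ is smooth, bounded and increasing, $v$ is smooth, and $(x\cdot\nabla)^jv$ is bounded for $0\le j\le3$.
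- $G_\alpha=(p_{J_d}+\mu(H_p))\,G^\circ_\alpha\,(p_{J_d}+\mu(H_p))$. Here $p_{J_d}$ projects onto the span of finitely many eigenvectors of $H_p$, $\mu\in C_c^\infty(0,\infty)$ is real, and $\langle x\rangle^{n_1}G_\alpha^\circ\langle x\rangle^{n_2}$ is bounded for integers $n_1,n_2\ge0$ with $n_1+n_2\le5$.
- The $g_\alpha$ are $C^4$ in $\omega$, and $|\partial_\omega^jg_\alpha|\le C\omega^{-j}\min(\omega^{2+\delta},\omega^{-3-\delta})$ for $0\le j\le4$ and some $\delta>0$.

Condition B$_0$ implies Condition T, and $H_p$ has no singular continuous spectrum (Appendix A.2). In this setting we put

$$p_1=p_{J_d}+p_{\rm ac}.$$

Thus $1-p_1$ projects onto the uncoupled bound states, and $G_\alpha=p_1G_\alpha p_1$.

The *Golden Rule condition* at inverse temperature $\beta_0$ asks for a $\gamma>0$ such that

$$\int_{-E}^\infty\! d\omega\int_{S^2}\! d\Sigma\ \omega^2n_{\beta_0}(\omega)\,\epsilon\,\Big\|\frac{\mu(H_p)}{H_p-E-\omega+i\epsilon}\sum_\alpha\overline{g_\alpha(\omega,\Sigma)}\,G_\alpha^\circ\psi\Big\|^2\ge\gamma\|\psi\|^2\tag{2.5}$$

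for all small $\epsilon>0$ and all $\psi\in\operatorname{Ran}p_{J_d}$ with $H_p\psi=E\psi$. Under B$_0$ and (2.5), Theorem 2.3 of [FMS] provides a $\lambda_*>0$ with the following property: at inverse temperature $\beta_0$ and for $0<|\lambda|\le\lambda_*$, every normal invariant state vanishes on $p_1$.

### 2.2 Main results

**Theorem 2.1 (Wave operators).** *Assume Condition T. For all $0<\beta<\infty$ and $\lambda\in\mathbb R$, the limits*

$$M_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itK}e^{-itK_0}p_{\rm ac}\in\mathfrak M$$

*exist. They satisfy $M_\pm^*M_\pm=p_{\rm ac}$ and $e^{itK}M_\pm=M_\pm e^{itK_0}$, and they have the same range:*

$$M_+M_+^*=M_-M_-^*=:P.$$

The projection $P$ is $\sigma_t$-invariant and describes the states that ionize. Indeed, let $\rho$ be a normal state with $\rho(P)=1$, and put $\rho_\pm=\rho(M_\pm\cdot M_\pm^*)$. Since $\Gamma_t^*P\to M_\pm^*$ strongly,

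$$\rho_\pm(p_{\rm ac})=1,\qquad\lim_{t\to\pm\infty}\|\rho\circ\sigma_t-\rho_\pm\circ\sigma_t^0\|=0.\tag{2.6}$$

In particular, the total occupation $\rho(\sigma_t(1-p_{\rm ac}))$ of all bound states tends to zero. So does $\rho(\sigma_t(B))$ for every bounded, $H_p$-compact particle observable $B$.

It follows that *every normal invariant state $\rho$ vanishes on $P$*. Otherwise $\rho(P\cdot P)/\rho(P)$ would be a normal state vanishing on all finite-rank particle projections.

If $P=1$, then by (2.3) the operator $M_\pm JM_\pm J$ is a unitary equivalence between $L_0\!\restriction\!\mathcal H_{\rm ac}\otimes\mathcal H_{\rm ac}\otimes\mathcal F$ and $L_\lambda$. In this case $L_\lambda$ is purely absolutely continuous.

Let $p_{\rm ion}$ be the smallest projection on $\mathcal H_p$ that dominates $p_{\rm ac}$ and commutes with $H_p$ and all $G_\alpha$. It commutes with $\Gamma_t$, so $P\le p_{\rm ion}$. Our main result says that there is no other obstruction.

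**Theorem 2.2 (Asymptotic completeness).** *Assume Conditions T and N. For all $0<\beta<\infty$ and all $\lambda\neq0$,*

$$P=p_{\rm ion}.$$

The third theorem does not use Condition N.

**Theorem 2.3 (Independence of the temperature).** *Assume Condition B$_0$ and fix $\lambda\in\mathbb R$.*

1. *For each $\beta$, the projection $p_1-P$ is either zero or the support of a normal invariant state.*
2. *If $P=p_1$ for one $\beta\in(0,\infty)$, then $P=p_1$ for all $\beta\in(0,\infty)$.*

**Corollary 2.4.** *Assume Condition B$_0$, and (2.5) for one $\beta_0$. Suppose that either $0<|\lambda|\le\lambda_*$, or Condition N holds and $\lambda\ne0$. Then $P=p_1$ for every $0<\beta<\infty$. Consequently, (2.6) holds for every normal state supported in $p_1$, and the normal invariant states are exactly those of the free dynamics that are supported on the uncoupled bound states.*

*Proof.* In the first case, the theorem of [FMS] and part 1 of Theorem 2.3 give $P=p_1$ at $\beta_0$. Now apply part 2.

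In the second case we must show that $p_{\rm ion}=p_1$. Otherwise the range of $p_1-p_{\rm ion}\le p_{J_d}$ contains an eigenvector $\psi$ of $H_p$. This range is invariant under $G_\alpha$, so $\mu(H_p)G_\alpha^\circ\psi=p_{\rm ac}G_\alpha\psi=0$ for all $\alpha$. This contradicts (2.5).

The last assertion follows because invariant states vanish on $P$, and $V(1-p_1)=0$. ∎

**Corollary 2.5 (Hydrogen).** *Let $H_p=-\Delta-Z/|x|$, $Z>0$, and assume Condition N. Let the $G_\alpha$ be multiplication by real functions, not all zero, bounded by $C\langle x\rangle^{-s}$ with $s>3$. Then $P=1$ for all $\lambda\ne0$ and $0<\beta<\infty$. Thus (2.6) holds for every normal state, and $L_\lambda$ is purely absolutely continuous.*

*Proof.* Let $\psi\in\operatorname{Ran}(1-p_{\rm ion})$. Its spectral support lies in $[E_0,0]$, so $u(\cdot,y)=\cos(y\sqrt{-H_p})\psi$ solves $(\partial_y^2+\Delta+Z/|x|)u=0$. By elliptic regularity, $\psi=u(\cdot,0)$ is real analytic on $\mathbb R^3\setminus\{0\}$.

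Some $G_\alpha$ is nonconstant, so it has a spectral projection $1_S$ such that both $S$ and $S^c$ have positive measure. The functions $1_S\psi$ and $1_{S^c}\psi$ again lie in $\operatorname{Ran}(1-p_{\rm ion})$. They are therefore analytic away from the origin, and each vanishes on a set of positive measure. Hence $\psi=0$, and Theorem 2.2 applies. ∎

## 3 The crossed product and the trace-class method

### 3.1 An abstract convergence theorem

Let $\mathcal N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Denote its noncommutative Lebesgue spaces by $\mathcal L^p$, and put $\mathcal S=\mathcal N\cap\mathcal L^2$. Left multiplication on $\mathcal L^2$ is a faithful normal representation. A bounded family that converges strongly there converges strongly in every normal representation.

The following is a version of Pearson's theorem [Pe]. Trace-class scattering theory in semifinite algebras is due to Li, Shen, Shi and Wang [LSSW], and its relation to Kato smoothness is discussed in [LW]. We include a proof of the form we need, in which the perturbation may be unbounded.

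**Theorem 3.1.** *Let $A_1,A_2$ be selfadjoint and affiliated with $\mathcal N$. Let $T\in\mathcal N$ and $T(t)=e^{itA_2}Te^{-itA_1}$. Suppose that for some $Y\in\mathcal L^1\cap\mathcal L^2$,*

$$T(t)=T+i\int_0^te^{irA_2}Ye^{-irA_1}\,dr.$$

*Let $\psi\in\mathcal S$ and $\psi_r=e^{-irA_1}\psi$, and suppose that*

$$\int_{\mathbb R}\|B\psi_r\|_2^2\,dr\le c^2\|B\|_2^2\qquad\text{for all }B\in\mathcal L^2.\tag{3.1}$$

*Then $T(t)\psi$ converges in $\mathcal L^2$ as $t\to\pm\infty$.*

*Proof.* Write $Y=B_1^*B_2$ with $B_1,B_2\in\mathcal L^2$. For $s<t$ put

$$D(a)=\|(T(t+a)-T(s+a))\psi\|_2^2=\|(T(t)-T(s))\psi_a\|_2^2.$$

Since $T(t)-T(s)\in\mathcal L^2$, (3.1) shows that $D$ is integrable. Hence $D(0)\le\int_0^\infty|D'(a)|\,da$. Differentiating the first expression for $D$ gives

$$|D'(a)|\le2\sum_{t',t''\in\{s,t\}}\big\|B_1e^{i(t'-t'')A_2}T\,\psi_{t'+a}\big\|_2\,\|B_2\psi_{t''+a}\|_2.$$

By the Schwarz inequality and (3.1),

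$$D(0)\le8c\,\|T\|\,\|B_1\|_2\Big(\int_s^\infty\|B_2\psi_r\|_2^2\,dr\Big)^{1/2}.$$

This tends to zero as $s\to\infty$, uniformly in $t>s$. Negative times are treated in the same way. ∎

### 3.2 Outline of the proofs

The interaction is not trace class on $\mathcal H_p\otimes\mathcal F$. However, the KMS condition provides a trace on the crossed product of $\mathfrak M$ by the dynamics. With respect to this trace, $V$ is locally trace class. Theorem 3.1 then identifies the ranges of both $M_+$ and $M_-$ with the transient part of the dynamics, whose definition is symmetric in time.

For Theorem 2.2 we use asymptotic fields, which go back to Høegh-Krohn [HK]. The range of $M_+$ is invariant under the outgoing fields, and that of $M_-$ under the incoming ones. Thus $P$ commutes with both. Comparing the two gives information on $[P,\sigma_t(G_\alpha)]$ at frequencies where the form factors do not vanish. We reach all other frequencies through retarded commutators of high order, using their analyticity, which is familiar from field theory [GLZ].

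For Theorem 2.3 we use the incoming/outgoing decomposition of Enss [En]. We then use the standard representation of a hotter field as a colder field plus classical Gaussian noise, and show that switching this noise on or off cannot destroy a trapped sector.

### 3.3 Estimates in the crossed product

Let $q$ be the multiplication operator on an additional factor $L^2(\mathbb R,dq)$, and put

$$\hat L=L_f+q,\qquad\hat K_0=K_0+q,\qquad\hat K=K+q.$$

The algebra $\mathcal N_f$ generated by $\mathfrak M_f$ and the $e^{it\hat L}$ is the crossed product of $\mathfrak M_f$ by its modular group. By Takesaki's theory [Ta, Chapters X and XII], it has a faithful normal semifinite trace $\tau_f$ such that

$$\|b\,\chi(\hat L)\|_2^2=\|b\Omega\|^2\int|\chi(q)|^2e^{\beta q}\,dq\tag{3.2}$$

for $b\in\mathfrak M_f$ and bounded Borel functions $\chi$. This concrete form is also explained in [Wi]. From now on,

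$$\mathcal N=\mathcal B(\mathcal H_p)\bar\otimes\mathcal N_f\supset\mathfrak M,\qquad\tau=\operatorname{Tr}\otimes\,\tau_f.$$

Both $\hat K_0$ and $\hat K$ are affiliated with $\mathcal N$, and $\Gamma_t=e^{it\hat K}e^{-it\hat K_0}$.

Let $\theta_m(x)=\max(-m,\min(m,x))$ and $V_m=\lambda\sum_\alpha G_\alpha\otimes\theta_m(\varphi(g_\alpha))$, so that $\|V_m\|\le Cm$.

**Lemma 3.2.** *Assume Condition T. Let $F=\chi(\hat K_0)$, where $|\chi|\le1$ and $\operatorname{supp}\chi\subset[-R,R]$. Then $V_mF$ converges in $\mathcal L^1\cap\mathcal L^2$ as $m\to\infty$. The limit, denoted by $VF$, satisfies*

$$\|VF-V_mF\|_p\le Ce^{\beta R-cm^2},\qquad p=1,2,\tag{3.3}$$

*with constants $C,c>0$ independent of $R$ and $m$. Moreover,*

$$\Gamma_tF=e^{it\hat K}Fe^{-it\hat K_0}=F+i\int_0^te^{is\hat K}(VF)e^{-is\hat K_0}\,ds.\tag{3.4}$$

*Proof.* Put $\Lambda_r=1(\hat L\le r)$. By (3.2) and Hölder's inequality,

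$$\|b\Lambda_r\|_p\le\|b\Omega\|\,(e^{\beta r}/\beta)^{1/p},\qquad p=1,2.$$

Let $\Pi_n=1(n\le H_p-E_0<n+1)$. Condition T gives $\|G_\alpha\Pi_n\|_1\le Ce^{\beta n/4}$. We have

$$(G_\alpha\otimes b)F=\sum_{n\ge0}\big(G_\alpha\Pi_n\otimes b\Lambda_{R-E_0-n}\big)F,$$

and hence $\|(G_\alpha\otimes b)F\|_p\le Ce^{\beta R}\|b\Omega\|$. The distribution of $\varphi(g_\alpha)$ in $\Omega$ is Gaussian. This proves convergence and (3.3).

Formula (3.4) holds for the bounded perturbation $V_m$. It passes to the limit because $e^{it(K_0+V_m)}\to e^{itK}$ strongly (Appendix A.1). ∎

**Lemma 3.3.** *Assume Condition T, and let $E=1(|\hat K|\le r)$. Then*

$$E\,1(|\hat K_0|>2^l)=a^{(l)}+b^{(l)},$$

*where $a^{(l)}\in\mathcal N$, $b^{(l)}\in\mathcal S$, and $\|a^{(l)}\|+\|b^{(l)}\|_2\to0$ as $l\to\infty$.*

*Proof.* Let $F_k=1(2^k<|\hat K_0|\le2^{k+1})$. Multiply (3.4) by $E$ and differentiate at $t=0$. This gives $\hat KEF_k-EF_k\hat K_0=E(VF_k)$. With $m=2^{3k/4}$, we therefore have $EF_k=a_k+b_k$, where

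$$a_k=(\hat KE-EV_m)F_k\hat K_0^{-1},\qquad b_k=-E(VF_k-V_mF_k)F_k\hat K_0^{-1}.$$

Now $\|a_k\|\le C_r2^{-k/4}$, while $\|b_k\|_2\le C\exp(\beta2^{k+1}-c2^{3k/2})$ by (3.3). Sum over $k\ge l$. The sum of the $b_k$ is bounded, being a difference of bounded operators. ∎

## 4 Proof of Theorem 2.1

Call $y\in\mathfrak M$ *transient for $K$* if

$$\sup_{T>0}\Big\|\int_{-T}^Te^{-itK}yy^*e^{itK}\,dt\Big\|<\infty.$$

Let $P_{\rm tr}(K)\in\mathfrak M$ be the supremum of the range projections of all such $y$. It commutes with $K$. Define $P_{\rm tr}(K_0)$ in the same way.

If $y$ is transient for $K$ and $\xi\in\mathcal S$, then

$$\int\|Be^{-it\hat K}y\xi\|_2^2\,dt\le\|\xi\|^2\int\tau\big(Be^{-itK}yy^*e^{itK}B^*\big)\,dt\le C\|B\|_2^2.$$

Thus the vectors satisfying (3.1) for $\hat K$ include a total subset of $P_{\rm tr}(K)\mathcal L^2$. The same holds for $K_0$.

*Step 1: $P_{\rm tr}(K_0)=p_{\rm ac}$.* If $\eta\in\mathcal H_{\rm ac}$ has bounded spectral density, then $|\eta\rangle\langle\eta|$ is transient by Plancherel's theorem. Such $\eta$ are dense in $\mathcal H_{\rm ac}$.

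Conversely, let $y$ be transient for $K_0$. Define $b\ge0$ on $\mathcal H_p$ by $\langle\eta,b\eta\rangle=\|y^*(\eta\otimes\Omega)\|^2$. Then $b^{1/2}$ is $H_p$-smooth, so its range lies in $\mathcal H_{\rm ac}$ [RS, Theorem XIII.23]. Hence $y^*(1-p_{\rm ac})$ vanishes on $\mathcal H_p\otimes\Omega$. This set is separating for $\mathfrak M$, so $y^*(1-p_{\rm ac})=0$.

*Step 2: existence of $M_\pm$.* Let $F=1(|\hat K_0|\le2^l)$. Apply Theorem 3.1 with $A_1=\hat K_0$, $A_2=\hat K$, $T=F$ and $Y=VF$. It shows that $\Gamma_tFp_{\rm ac}$ converges strongly. Since $F$ commutes with $p_{\rm ac}$ and increases to $1$, the limits $M_\pm$ exist. The isometry and intertwining properties follow at once.

*Step 3: the inverse limits.* Take the adjoint of (3.4) and apply Theorem 3.1 with $A_1=\hat K$, $A_2=\hat K_0$, $T=F$ and $Y=-(VF)^*$. It shows that $F\Gamma_t^*P_{\rm tr}(K)$ converges strongly.

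To remove $F$, let $\psi=E\xi$ with $\xi\in\mathcal S$ and $E$ as in Lemma 3.3. Then

$$\|(1-F)\Gamma_t^*\psi\|_2=\|(1-F)Ee^{-it\hat K}\xi\|_2\le\|a^{(l)}\|\,\|\xi\|_2+\|b^{(l)}\|_2\,\|\xi\|.$$

The right side is independent of $t$ and tends to zero as $l\to\infty$. Such $\psi$ are dense, so $\sup_t\|(1-F)\Gamma_t^*\psi\|_2\to0$ for every $\psi\in\mathcal L^2$. Therefore

$$N_\pm=\operatorname*{s-lim}_{t\to\pm\infty}\Gamma_t^*P_{\rm tr}(K)\in\mathfrak M$$

exist, and $e^{itK_0}N_\pm=N_\pm e^{itK}$.

*Step 4: the ranges.* By intertwining, left multiplication by $M_\pm$ maps elements transient for $K_0$ to elements transient for $K$. Left multiplication by $N_\pm$ does the converse. Hence $M_\pm M_\pm^*\le P_{\rm tr}(K)$ and $N_\pm=p_{\rm ac}N_\pm$. It follows that

$$M_\pm N_\pm=\operatorname*{s-lim}_{t\to\pm\infty}\Gamma_t\Gamma_t^*P_{\rm tr}(K)=P_{\rm tr}(K).$$

Thus $M_+M_+^*=P_{\rm tr}(K)=M_-M_-^*$. ∎

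## 5 Proof of Theorem 2.2

In this section we write $x(t)=\sigma_t(x)$ for $x\in\mathfrak M$. For scalar functions we use the convention $a(t)=\int\hat a(u)e^{iut}du$.

### 5.1 Asymptotic fields

For $f\in L_0^2$ put

$$h_{f,\alpha}(t)=\lambda\operatorname{Im}\langle f,e^{it\omega}g_\alpha\rangle,\qquad Z_f(t)=\sum_\alpha h_{f,\alpha}(t)G_\alpha(t).\tag{5.1}$$

Let $\mathfrak h$ be the real subspace of those $f$ with $\int\|Z_f(t)\|dt<\infty$. It is invariant under $e^{is\omega}$. It contains $C_c^1(O;L^2(S^2))$, because functions in $C_c^1(\mathbb R)$ have integrable Fourier transforms. Thus $\mathfrak h$ is dense in $L_0^2$.

Set $W_t(f)=\Gamma_tW(f)\Gamma_t^*=\sigma_t(W(e^{-it\omega}f))$. By (2.1) and (2.2), $\partial_tW_t(f)=iZ_f(t)W_t(f)$. Hence

$$W_t(f)=U_f(t,s)W_s(f),\tag{5.2}$$

where $U_f$ is the unitary propagator with $\partial_tU_f(t,s)=iZ_f(t)U_f(t,s)$. For $f\in\mathfrak h$, the norm limits

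$$W_\pm(f)=\lim_{t\to\pm\infty}W_t(f)$$

exist. They satisfy $\sigma_s(W_\pm(f))=W_\pm(e^{is\omega}f)$, and $\mathbb R\ni z\mapsto W_\pm(zf)$ is a unitary group.

Let $\mathfrak A$ be the von Neumann algebra generated by all $W_+(f)$ and $W_-(f)$ with $f\in\mathfrak h$, and let

$$\mathfrak R=\mathfrak A'\cap\mathfrak M.$$

Both algebras are $\sigma_t$-invariant. From $W_t(f)\Gamma_t=\Gamma_tW(f)$ we get $W_\pm(f)M_\pm=M_\pm W(f)$. Theorem 2.1 therefore gives

$$P\in\mathfrak R.\tag{5.3}$$

We record two consequences of (5.2). First, $U_{zf}(\infty,-\infty)=W_+(zf)W_-(zf)^*$ belongs to $\mathfrak A$. Differentiating at $z=0$, we obtain

$$\int Z_f(t)\,dt\in\mathfrak A.\tag{5.4}$$

Second, if $B\in\mathcal B(\mathcal H_p)$, then $B(t)$ commutes with $W_t(f)$. Thus

$$W_\pm(f)B(t)W_\pm(f)^*=U_f(t,\pm\infty)^*B(t)\,U_f(t,\pm\infty).\tag{5.5}$$

For the lower sign, the right side is the norm-convergent series

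$$\sum_{n\ge0}(-i)^n\int_{t_n<\dots<t_1<t}[Z_f(t_n),\dots[Z_f(t_1),B(t)]\dots]\,dt_1\cdots dt_n.\tag{5.6}$$

### 5.2 Commutators at different times

**Lemma 5.1.** *Let $\Phi(t,s)$ be bounded and measurable on $\mathbb R\times\mathbb R^n$, and zero unless all $s_j\le0$. Suppose that the distribution*

$$\tilde\Phi(\nu,u)=\int e^{i\nu t+iu\cdot s}\Phi(t,s)\,dt\,ds$$

*vanishes near some point $(\nu_0,u_0)$. Then it vanishes on $I\times\mathbb R^n$ for some open interval $I\ni\nu_0$.*

*Proof.* The Fourier transform of a bounded function on a half-line is the boundary value of a function holomorphic in a half-plane. If it vanishes on an interval, it vanishes identically.

Choose an open box around $(\nu_0,u_0)$ on which $\tilde\Phi=0$. Test $\tilde\Phi$ in all variables except $u_1$, using functions supported in the corresponding sides of the box. The one-dimensional statement allows us to replace the $u_1$-side by $\mathbb R$. Repeat for $u_2,\dots,u_n$. ∎

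**Proposition 5.2.** *For all $s,t,\alpha,\alpha'$, we have $[G_\alpha(s),G_{\alpha'}(t)]\in\mathfrak A$.*

*Proof.* Let $A$ be directly coupled. The antilinear map $y\mapsto\sum_\alpha\langle y,g_\alpha(\omega,\cdot)\rangle G_\alpha$ has finite rank and is continuous in $\omega$. Choose a subinterval $I_A=(\omega_A-\epsilon,\omega_A+\epsilon)$ on which (2.4) holds and this rank is constant. There the preimage $y_\omega$ of $A$ of least norm is continuous in $\omega$. For $\hat a\in C_c^\infty(I_A)$, put

$$f_a(\omega,\Sigma)=-2i\lambda^{-1}\omega^{-2}\,\overline{\hat a(\omega)}\,y_\omega(\Sigma).$$

Then $Z_{f_a}(t)=a(t)A(t)+\overline{a(t)}A(t)^*$, so $f_a\in\mathfrak h$.

Let $B$ be a second directly coupled operator, with interval $I_B$ centred at $\omega_B$. Write $B_b=\int b(t)B(t)\,dt$. Applying (5.4) to $b$ and $ib$, we find

$$B_b\in\mathfrak A\qquad\text{if }\hat b\in C_c^\infty(I_B).\tag{5.7}$$

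Fix a normal linear functional $\ell$ on $\mathfrak M$ that vanishes on $\mathfrak A$. Write $A^+=A$, $A^-=A^*$, $a^+=a$ and $a^-=\bar a$. For $\varepsilon\in\{\pm1\}^n$ and $s_n<\dots<s_1<0$, define

$$\Phi_\varepsilon(t,s)=\ell\big([A^{\varepsilon_n}(t+s_n),\dots[A^{\varepsilon_1}(t+s_1),B(t)]\dots]\big).$$

Extend these bounded functions by symmetry under simultaneous permutations of the pairs $(\varepsilon_j,s_j)$, and by zero if some $s_j>0$. By (5.6), for real $z$ and any $\hat b\in C_c^\infty(\mathbb R)$,

$$\ell\big(W_-(zf_a)B_bW_-(zf_a)^*\big)=\sum_{n\ge0}\frac{(-iz)^n}{n!}\sum_{\varepsilon\in\{\pm1\}^n}c_\varepsilon(b;a,\dots,a).\tag{5.8}$$

Here

$$c_\varepsilon(b;a_1,\dots,a_n)=\int b(t)\prod_{j=1}^na_j^{\varepsilon_j}(t+s_j)\,\Phi_\varepsilon(t,s)\,dt\,ds$$

is the pairing of $\tilde\Phi_\varepsilon$ with the test function

$$\hat b\Big(\nu-\sum_ju_j\Big)\prod_j\widehat{a_j^{\varepsilon_j}}(u_j).\tag{5.9}$$

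*Step 1: a spectral gap that grows with $n$.* If $\hat b\in C_c^\infty(I_B)$, the left side of (5.8) vanishes by (5.7). Insert $a=\sum_{j=1}^nw_ja_j$ with complex $w_j$ into the term of order $n$. The coefficient of $\prod_jw_j^{\varepsilon_j}$, where $w^-=\bar w$, shows that $c_\varepsilon(b;a_1,\dots,a_n)=0$. Thus $\tilde\Phi_\varepsilon$ vanishes on the open set

$$\Big\{(\nu,u):\ u_j\in\varepsilon_jI_A\text{ for all }j,\quad\nu-\sum_ju_j\in I_B\Big\}.$$

By Lemma 5.1, it vanishes for *all* $u$ whenever

$$\Big|\nu-\omega_B-\omega_A\sum_j\varepsilon_j\Big|<n\epsilon.\tag{5.10}$$

*Step 2: removal of the restriction on $b$.* Let $\hat b\in C_c^\infty(\mathbb R)$ be supported in $[-R,R]$. The support of $\hat a$ lies within some distance $\epsilon'<\epsilon$ of $\omega_A$. On the support of (5.9), with all $a_j=a$, we therefore have

$$\Big|\nu-\omega_A\sum_j\varepsilon_j\Big|\le R+n\epsilon'.$$

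This implies (5.10) as soon as $n(\epsilon-\epsilon')>R+\omega_B$. Hence (5.8) is a polynomial in $z$. Its left side is bounded by $\|\ell\|\,\|B_b\|$, so the polynomial is constant.

In particular its linear term vanishes. Using this for $a$ and $ia$, we see that for $n=1$ the distribution $\tilde\Phi_\pm$ vanishes on $\mathbb R\times(\pm I_A)$. Lemma 5.1 gives $\Phi_\pm=0$ almost everywhere, and by continuity everywhere on $\{s<0\}$.

Since $\ell$ was arbitrary, $[A^\pm(s),B(t)]\in\mathfrak A$ for $s<t$. Taking adjoints gives the same with $B^*$ in place of $B$. Condition N now yields the assertion for $s<t$. Antisymmetry and continuity give it for all $s,t$. ∎

### 5.3 The algebra $\mathfrak R$

**Lemma 5.3.** *Suppose that $x\in\mathfrak R$ commutes with all $G_\alpha(s)$. Then $x\in\mathcal B(\mathcal H_p)$ and $\sigma_t(x)=e^{itH_p}xe^{-itH_p}$.*

*Proof.* The operator $x$ commutes with $U_f(0,-\infty)W_-(f)=W(f)$ for all $f\in\mathfrak h$, and hence with $\mathfrak M_f$. Since $\mathfrak M_f$ is a factor, $x\in\mathcal B(\mathcal H_p)$.

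The same argument applies to $\sigma_{-t}(x)$, which therefore commutes with $V$. Thus $\Gamma_t^*x\Gamma_t=\sigma_t^0(\sigma_{-t}(x))$ commutes with $e^{itK_0}Ve^{-itK_0}$. By (2.2) its derivative vanishes, so $\sigma_{-t}(x)=\sigma^0_{-t}(x)$. ∎

**Proposition 5.4.** *For $x\in\mathfrak R$, the commutator $[G_\alpha(t),x]$ does not depend on $t$.*

*Proof.* Let $f\in\mathfrak h$. By (5.5), $z\mapsto W_\pm(zf)G_\alpha W_\pm(zf)^*$ is norm differentiable. Its derivative at zero is $-i\int_{\pm\infty}^0[Z_f(s),G_\alpha]\,ds$, which lies in $\mathfrak A$ by Proposition 5.2. By the group property, the derivative lies in $\mathfrak A$ for every $z$. Hence

$$W_\pm(f)G_\alpha W_\pm(f)^*-G_\alpha\in\mathfrak A.$$

Taking the commutator with $x\in\mathfrak R$ shows that $[G_\alpha,x]\in\mathfrak R$.

Every derivation of a von Neumann algebra is inner, by the theorem of Kadison and Sakai [Sa, Theorem 4.1.6]. So there are selfadjoint $R_\alpha\in\mathfrak R$ with $[G_\alpha,x]=[R_\alpha,x]$ on $\mathfrak R$. Applying $\sigma_t$, we get

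$$[G_\alpha(t),x]=[R_\alpha(t),x],\qquad x\in\mathfrak R.\tag{5.11}$$

By the Jacobi identity, $c=[R_\alpha(t),R_{\alpha'}(s)]$ induces the same derivation of $\mathfrak R$ as $[G_\alpha(t),G_{\alpha'}(s)]\in\mathfrak A$, namely zero. Thus $c$ is central in $\mathfrak R$, and

$$e^{izR_\alpha(t)}R_{\alpha'}(s)e^{-izR_\alpha(t)}=R_{\alpha'}(s)+izc.$$

The left side is bounded in $z\in\mathbb R$, so $c=0$. By (5.11), $R_\alpha$ commutes with all $G_{\alpha'}(s)$. Lemma 5.3 now shows that the commuting operators $R_\alpha(t)$ act on $\mathcal H_p$ and equal $e^{itH_p}R_\alpha e^{-itH_p}$.

It remains to show that they are constant in $t$. This is the abelian case of Borchers' theorem [Bo], and the argument is short. Let $\hat\chi\in C_c^\infty(-\infty,-\delta)$ with $\delta>0$, and put $b=\int\chi(t)R_\alpha(t)\,dt$. Then $b$ is normal and raises the energy by at least $\delta$. Therefore

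$$\overline{\operatorname{Ran}b}=\overline{\operatorname{Ran}b^n}\subset\operatorname{Ran}1(H_p\ge E_0+n\delta)$$

for all $n\ge1$, so $b=0$. Taking adjoints, we see that the bounded function $R_\alpha(t)$ has Fourier support in $\{0\}$. It is therefore constant. ∎

*Proof of Theorem 2.2.* By (5.3) and Proposition 5.4, $(1-P)G_\alpha(t)P$ is independent of $t$. On the other hand, for $\Psi\in\mathcal H_p\otimes\mathcal F$,

$$\|G_\alpha(t)M_+\Psi\|=\|G_\alpha e^{-itK_0}p_{\rm ac}\Psi\|+o(1)\longrightarrow0\qquad(t\to\infty),$$

because $G_\alpha e^{-H_p}$ is compact. Hence $(1-P)G_\alpha(t)P=0$, and $P$ commutes with all $G_\alpha(t)$.

By Lemma 5.3, $P$ is a projection on $\mathcal H_p$ that commutes with $H_p$ and the $G_\alpha$. It then commutes with $\Gamma_t$, so

$$\|(1-P)p_{\rm ac}\Psi\|=\|(1-P)M_+\Psi\|=0.$$

Thus $P\ge p_{\rm ac}$, and hence $P\ge p_{\rm ion}$. The reverse inequality was noted in Section 2.2. ∎

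## 6 Proof of Theorem 2.3

Assume Condition B$_0$ and put $Q=p_1-P$. This is a $\sigma_t$-invariant projection. Let $A_p$ be the generator of dilations. In Appendix A.2 we show that for every $a\in\mathbb R$,

$$\big\|G_\alpha e^{\mp itH_p}p_{\rm ac}\,1(\pm(A_p-a)\ge0)\big\|\le C_a\langle t\rangle^{-3/2},\qquad t\ge0.\tag{6.1}$$

### 6.1 The trapped sector carries an invariant state

Let $\mathcal J$ be the norm closure of $\mathcal S$, a two-sided ideal in $\mathcal N$. Every projection $\Pi\in\mathcal J$ has finite trace. Indeed, if $\|\Pi-b\|<1$ with $b\in\mathcal S$, then $\Pi b\Pi$ is invertible in $\Pi\mathcal N\Pi$, so $\Pi\in\mathcal S$.

Let $F=\chi(\hat K_0)$ with $\chi\in C_c^\infty(\mathbb R)$ and $0\le\chi\le1$. We claim that $QF\in\mathcal J$. Write

$$p_1=p_{J_d}+b_++b_-,\qquad b_\pm=p_{\rm ac}1(\pm A_p\ge0)p_{\rm ac}.$$

By (3.2), $Fp_{J_d}\in\mathcal S$. Since $QM_+=0$, formula (3.4) gives

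$$QFb_+=-i\operatorname*{s-lim}_{T\to\infty}\int_0^TQe^{is\hat K}(VF)e^{-is\hat K_0}b_+\,ds.$$

The integral over a bounded interval belongs to $\mathcal S$. In the tail, split $VF=V_mF+(VF-V_mF)$ with $m=\langle s\rangle^{1/4}$. The second part is integrable in $\mathcal L^2$ by (3.3). For the first part, use $F=\int\hat\chi(u)e^{iu\hat K_0}du$ and (6.1) to obtain

$$\|V_mFe^{-is\hat K_0}b_+\|\le Cm\sum_\alpha\int|\hat\chi(u)|\,\|G_\alpha e^{-i(s-u)H_p}b_+\|\,du\le C\langle s\rangle^{-5/4}.$$

Thus, for every $T$, $QFb_+$ is within $O(T^{-1/4})$ in norm of an element of $\mathcal S$. The same holds for $b_-$, using $M_-$. Hence $QF=QFp_1\in\mathcal J$.

Now let $E_r=1(|\hat K|\le r)$, which commutes with $Q$. Take $\chi=1$ on $[-2^l,2^l]$ and write

$$QE_r=E_rQF+QE_r(1-F).$$

By Lemma 3.3, the distance of the last term from $\mathcal S$ tends to zero as $l\to\infty$. Therefore $QE_r\in\mathcal J$, and $\tau(QE_r)<\infty$.

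The functionals $x\mapsto\tau(QE_rx)$ on $\mathfrak M$ are positive, normal and $\sigma_t$-invariant. If $Q\ne0$, a suitably weighted sum over $r\in\mathbb N$ is an invariant normal state with support $Q$. This proves part 1.

### 6.2 External forces

Let $X=L^1(\mathbb R,\langle t\rangle^{-3/2}dt;\mathbb R^d)$. For $h\in X$, let $\Gamma_t^h$ solve (2.2) with $V(t)$ replaced by

$$V^h(t)=V(t)+\sum_\alpha h_\alpha(t)e^{itH_p}G_\alpha e^{-itH_p}.$$

Duhamel's formula gives

$$\|\Gamma_t^h-\Gamma_t^{h'}\|\le C\Big|\int_0^t|h(s)-h'(s)|\,ds\Big|.\tag{6.2}$$

Consider vectors $\Psi=p_{\rm ac}1(|A_p|\le a)\eta\otimes\xi$, with $\xi$ a finite-particle vector. They are total in $\mathcal H_{\rm ac}\otimes\mathcal F$, and by (6.1),

$$\|V^h(t)\Psi\|\le C_\Psi(1+|h(t)|)\langle t\rangle^{-3/2}.$$

By Cook's method, $M_\pm(h)=\operatorname*{s-lim}_{t\to\pm\infty}\Gamma_t^hp_{\rm ac}$ exists. The last bound and (6.2) also show that $M_\pm(h)$ is strongly continuous in $h\in X$.

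Define the projections $Q_\pm(h)=p_1-M_\pm(h)M_\pm(h)^*$. By (6.2),

$$\|Q_\pm(h)-Q_\pm(h')\|\le C\|h-h'\|_{L^1(\mathbb R_\pm)}.\tag{6.3}$$

For $f\in L_0^2$, the function $h_f$ of (5.1) is bounded, and (2.1) gives $\Gamma_t^{h+h_f}=W(f)^*\Gamma_t^hW(f)$. Hence

$$Q_\pm(h+h_f)=W(f)^*Q_\pm(h)W(f).\tag{6.4}$$

Call $k\in X$ *admissible* if $k=k^++k^-$ and there are sequences $f_n^\pm\in L_0^2$ such that

$$\|k^\pm-h_{f_n^\pm}\|_X+\|k^\pm-h_{f_n^\pm}\|_{L^1(\mathbb R_\mp)}\longrightarrow0.\tag{6.5}$$

If $k$ is admissible, so is $-k$.

**Lemma 6.1.** *If $Q_+(h)=Q_-(h)\ne0$ and $k$ is admissible, then $Q_+(h+k)\neq0$.*

*Proof.* By (6.4), the operators

$$Q_{n,n'}:=Q_+(h+h_{f_n^+}+h_{f_{n'}^-})=Q_-(h+h_{f_n^+}+h_{f_{n'}^-})$$

are nonzero projections. We apply (6.3) to $Q_-$ when changing $n$, and to $Q_+$ when changing $n'$. By (6.5), $Q_{n,n}$ is then a Cauchy sequence in norm. Its limit is a nonzero projection below $p_1$. By strong continuity of $M_+$, this limit annihilates $M_+(h+k)$. ∎

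### 6.3 Changing the temperature

Let $\beta'<\beta$ and $w=n_{\beta'}-n_\beta>0$. Define a real-linear map $\kappa:L_0^2\to L^2(\mathbb R\times S^2;\mathbb R)$ by

$$(\kappa g)(y,\Sigma)=\pi^{-1/2}\operatorname{Im}\int_0^\infty e^{-i\omega y}\,\omega\sqrt{w(\omega)}\,g(\omega,\Sigma)\,d\omega.$$

Then $\|\kappa g\|^2=\langle g,wg\rangle$, and $\kappa(e^{it\omega}g)(y,\Sigma)=(\kappa g)(y-t,\Sigma)$.

Let $\zeta$ be real white noise on $\mathbb R\times S^2$, with law $\mathbb P$. Take jointly measurable versions of the processes

$$k_\alpha^\pm(t)=\lambda\,\zeta\big(1(\pm y>0)\,\kappa(e^{it\omega}g_\alpha)\big),\qquad k=k^++k^-.$$

**Lemma 6.2.** *Almost surely, $k$ is admissible.*

*Proof.* The function $\omega w(\omega)$ is smooth and positive on $[0,\infty)$, and $w$ decays exponentially. By Condition B$_0$, the function $\omega\sqrt w\,g_\alpha$, extended by zero to $\omega<0$, lies in $H^2(\mathbb R;L^2(S^2))$. Hence $\langle y\rangle^2\kappa g_\alpha\in L^2$. The standard deviation of $k^\pm(t)$ is therefore bounded on $\mathbb R$ and is $O(\langle t\rangle^{-2})$ on $\mathbb R_\mp$.

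Choose orthonormal bases $(u_j^\pm)$ of $L^2(\mathbb R_\pm\times S^2;\mathbb R)$ from the dense subspace of smooth, compactly supported functions whose $y$-integral vanishes. Their Fourier transforms in $y$ are $O(\omega)$ at zero. Consequently,

$$e_j^\pm(\omega,\Sigma)=\pi^{-1/2}\omega^{-1}\sqrt{w(\omega)}\int e^{i\omega y}u_j^\pm(y,\Sigma)\,dy$$

belongs to $L_0^2$, and $\langle u_j^\pm,\kappa g\rangle=\operatorname{Im}\langle e_j^\pm,g\rangle$.

Put $f_n^\pm=\sum_{j\le n}\zeta(u_j^\pm)e_j^\pm$. Then $h_{f_n^\pm}(t)$ is the $n$-th partial sum of an orthogonal expansion of $k^\pm(t)$ in $L^2(\mathbb P)$. The error tends to zero in $L^2(\mathbb P)$, and its norm is at most the standard deviation of $k^\pm(t)$. By dominated convergence, the expectation of the left side of (6.5) tends to zero. Thus (6.5) holds almost surely along a subsequence. ∎

*Proof of Theorem 2.3, part 2.* Work at inverse temperature $\beta$, and mark objects at $\beta'$ with a prime. The unitaries $W(f)\otimes e^{i\zeta(\kappa f)}$ satisfy the Weyl relations. In the faithful normal product state given by $\Omega$ and $\mathbb P$, their expectations are

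$$e^{-\langle f,(1+2n_\beta)f\rangle/4-\langle f,wf\rangle/2}=e^{-\langle f,(1+2n_{\beta'})f\rangle/4}.$$

By uniqueness of the GNS representation, $W'(f)\mapsto W(f)\otimes e^{i\zeta(\kappa f)}$ extends to an injective normal homomorphism

$$\iota:\mathfrak M_{\beta'}\to\mathfrak M_\beta\bar\otimes L^\infty(\mathbb P)$$

that fixes $\mathcal B(\mathcal H_p)$. It maps $\theta_m(\varphi'(g))$ to $\theta_m(\varphi(g)+\zeta(\kappa g))$. Removing the truncation in the Dyson series, by (A.1) for each sample, gives $\iota(\Gamma_t')=\Gamma_t^k$. Passing to strong limits, we get $\iota(M'_\pm)=M_\pm(k)$. Theorem 2.1 at $\beta'$ therefore yields

$$\iota(Q')=Q_+(k)=Q_-(k)\qquad\text{almost surely.}$$

At $\beta$ it yields $Q=Q_+(0)=Q_-(0)$.

If $Q\ne0$, Lemmas 6.1 and 6.2 show that $Q_+(k)\ne0$ almost surely, so $Q'\ne0$. Conversely, if $Q'\ne0$, there is an admissible sample $k$ with $Q_+(k)=Q_-(k)\ne0$. Lemma 6.1, applied to $h=k$ and the force $-k$, gives $Q\neq0$. ∎

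## A Appendix

### A.1 The Dyson series

Let $\mathcal D=\bigcap_{c>0}\operatorname{Dom}(e^{cN})\subset\mathcal H_p\otimes\mathcal F$. The usual $N^{1/2}$-bound gives, for $0<\delta\le1$,

$$\|e^{cN}\varphi(g)e^{-(c+\delta)N}\|\le Ce^{c}\delta^{-1/2}\|g\|_{L_0^2}.$$

Use this $n$ times with $\delta=1/n$. As a map from $\operatorname{Dom}(e^{(c+1)N})$ to $\operatorname{Dom}(e^{cN})$, the $n$-th term of the Dyson series for $\Gamma_t^h$ then has norm at most

$$\frac1{n!}\Big(C_c\sqrt n\,\Big|\int_0^t(1+|h(s)|)\,ds\Big|\Big)^n.$$

Hence this series and its formal adjoint converge on $\mathcal D$, preserve $\mathcal D$, and are inverse to each other. They extend to unitaries. The same estimate shows that $W(f)$ preserves $\mathcal D$. All differentiations of $\Gamma_t^h$ in this paper are carried out on $\mathcal D$.

Let $\Gamma_t^{h,m}\in\mathfrak M$ be the unitary obtained from a truncated interaction $V_m^h(t)$. For $\Psi\in\mathcal D$,

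$$\|(\Gamma_t^{h,m}-\Gamma_t^h)^*\Psi\|\le\Big|\int_0^t\|(V_m^h(s)-V^h(s))(\Gamma_s^h)^*\Psi\|\,ds\Big|\longrightarrow0\tag{A.1}$$

by dominated convergence. This holds whether the truncation is applied before or after adding the force to the field. Thus $\Gamma_t^{h,m}\to\Gamma_t^h$ strongly, and $\Gamma_t^h\in\mathfrak M$. For $h=0$ we see that $\Gamma_te^{itK_0}$ is the strong limit of the groups $e^{it(K_0+V_m)}$, and is itself a strongly continuous group.

### A.2 Estimates for Schrödinger operators

For $v$ in the Kato class, the kernel of $e^{-tH_p}$ has a Gaussian upper bound for each $t>0$ [Sim]. If $s>3$, both factors in

$$\langle x\rangle^{-s}e^{-2tH_p}=\big(\langle x\rangle^{-s}e^{-tH_p}\langle x\rangle^{s/2}\big)\big(\langle x\rangle^{-s/2}e^{-tH_p}\big)$$

are therefore Hilbert–Schmidt. This proves Condition T when $G_\alpha\langle x\rangle^s$ is bounded. It also proves it under Condition B$_0$, since $p_{J_d}+\mu(H_p)$ commutes with $H_p$.

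Now assume Condition B$_0$, and let $A_p=-\frac i2(x\cdot\nabla+\nabla\cdot x)$. As observed in [FMS], the form of $v$ gives

$$i[H_p,A_p]=2H_p-(2v+x\cdot\nabla v)\ge2H_p.$$

The first three commutators of $H_p$ with $A_p$ are $H_p$-bounded. By Mourre theory, the positive spectrum is absolutely continuous. The negative spectrum is discrete, since $v$ vanishes at infinity.

We use [HSS, Theorem 1.1] with $n=3$. It assumes a Mourre inequality $E_\Delta i[H_p,A_p]E_\Delta\ge\theta E_\Delta$ on an open interval $\Delta$, and boundedness of the first three commutators of $\chi(H_p)$ with $A_p$ for $\chi\in C_c^\infty(\mathbb R)$. It asserts that, for $\mu\in C_c^\infty(\Delta)$ and $0<\vartheta<\theta$,

$$\|1(A_p\le a+\vartheta t)\,e^{-itH_p}\mu(H_p)\,1(A_p\ge a)\|\le Ct^{-3/2},\qquad t>0.$$

These hypotheses hold here, with $\Delta\supset\operatorname{supp}\mu$ bounded away from zero. They also hold for the pair $(-H_p,-A_p)$ on $-\Delta$. Thus

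$$\|\langle A_p\rangle^{-2}e^{\mp itH_p}\mu(H_p)\,1(\pm(A_p-a)\ge0)\|\le C_a\langle t\rangle^{-3/2},\qquad t\ge0.$$

Finally, choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi\mu=\mu$. Then

$$G_\alpha p_{\rm ac}=(p_{J_d}+\mu(H_p))\,G_\alpha^\circ\,\chi(H_p)\mu(H_p).$$

Both $G_\alpha^\circ\langle x\rangle^2$ and $\langle x\rangle^{-2}\chi(H_p)\langle A_p\rangle^2$ are bounded, the latter because $\chi(H_p)$ maps $\langle x\rangle^{-2}L^2$ into $\langle x\rangle^{-2}H^2$. This proves (6.1).
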